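\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,enumerate,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\pp{\mathbb{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[Optimal bounds for maps with Cohen--Macaulay graphs]
{Optimal bounds on degrees of rational maps with arithmetically Cohen--Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

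\subjclass[2020]{13A30, 13D02, 13H10, 14E05, 14E07}
\keywords{Graph of a rational map, Cremona maps, Cohen--Macaulay Rees algebra, projective degrees}

\begin{abstract}
Consider a birational map between $r$-dimensional varieties $X\subset\pp^n$ and $Y\subset\pp^m$ whose graph is arithmetically Cohen--Macaulay. Hassanzadeh and Simis showed that it can be defined by forms of degree at most $m(r+1)$. We lower this bound to $mr$ and prove that $mr$ is optimal for all $n,m\geq r\geq 2$. We extend the bound to arbitrary rational maps, and we give optimal bounds for all projective degrees. For birational maps with source $\pp^r$ we determine exactly which degrees occur. In particular, the degrees of the Cremona maps of $\pp^n$ with arithmetically Cohen--Macaulay graph are precisely $1,2,\ldots,n^2$, and the largest possible $j$th projective degree is $\binom{n}{j}^2$.
\end{abstract}

\maketitle

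\section*{Introduction}

The purpose of this work is to find the exact restriction that the Cohen--Macaulay property of the graph imposes on the degree of a rational map.

Let $\FF:X\dashrightarrow\pp^m$ be a rational map defined on a variety $X\subset\pp^n$ of dimension $r$, and let $\delta(\FF)$ be the least degree of a tuple of forms representing it. We say that $\FF$ has {\em Cohen--Macaulay graph} when the bihomogeneous coordinate ring of its graph, that is, the Rees algebra of a base ideal, is Cohen--Macaulay. For a Cremona map of $\pp^n$ with no condition on the graph, $\delta(\FF)$ is unbounded if $n\geq2$, and one only has relative estimates such as Gabber's inequality $\delta(\FF^{-1})\leq\delta(\FF)^{n-1}$ (\cite{BCW}). Hassanzadeh and Simis discovered that a Cohen--Macaulay graph forces an absolute bound. They proved that, if $\FF$ is birational onto its image and has Cohen--Macaulay graph, then
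$$\delta(\FF)\leq m(r+1)\quad\text{and}\quad\delta(\FF^{-1})\leq n(r+1)$$
(\cite[Theorem 2.5]{HS}). For Cremona maps of $\pp^n$ they obtained the bound $n^2$ (\cite[Theorem 2.7]{HS}), and they showed it to be exact in the plane. We know of no later improvement of these bounds, nor of a proof that $n^2$ is exact for some $n\geq 3$. The hypothesis leaves little room for weakening, since there are de Jonqui\`eres maps of arbitrarily large degree whose Rees algebra is almost Cohen--Macaulay (see \cite{Wea}).

We prove that the correct bounds for a birational map with Cohen--Macaulay graph are
\begin{equation}\label{intro1}
\delta(\FF)\leq mr\quad\text{and}\quad\delta(\FF^{-1})\leq nr .
\end{equation}
For every $n,m\geq r\geq 2$ there is a map, with nondegenerate source and image, for which both are equalities (Theorem~\ref{Tscroll}). The projective degrees satisfy
\begin{equation}\label{intro2}
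d_j(\FF)\leq\binom{n}{r-j}\binom{m}{j},\qquad 0\leq j\leq r,
\end{equation}
and for every $n,m\geq r$ a single map attains all of these values (Theorem~\ref{Tdet}).

Birationality turns out to be unnecessary. Both (\ref{intro1}) and (\ref{intro2}) are special cases of Theorem~\ref{Tmain}, which applies to any non-constant rational map with Cohen--Macaulay graph. It gives in particular
\begin{equation}\label{intro3}
\delta(\FF)\leq m(q+e-1),
\end{equation}
where $q$ is the dimension of the image and $e$ is the degree of the generic fiber. This is attained on $X=\pp^r$ for all $r,m\geq q\geq 1$ and $e\geq1$.

Finally, we determine the whole range of degrees when the source is a projective space. A birational map of $\pp^r$ onto a nondegenerate subvariety of $\pp^m$, with Cohen--Macaulay graph and $\delta(\FF)=\delta$, exists if and only if
$$r\leq m<\binom{\delta+r}{r}\quad\text{and}\quad\delta\leq mr$$
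(Theorem~\ref{Trange}). Thus the bound $n^2$ of Hassanzadeh and Simis is exact in every dimension, and there are no gaps below it.

The sections are arranged as follows.

The first section introduces the invariants of a rational map and recalls two facts on toric varieties.

The second section proves the upper bounds. They come from an estimate of the shifts in the bigraded resolution of the Rees algebra. Such shifts were used by Lavila-Vidal \cite[Section 5.2]{L} to study powers of ideals with Cohen--Macaulay Rees algebra. Here the largest shifts are computed from the generic fibers of the two projections of the graph. As a byproduct, the base ideal of a nonlinear Cremona map with Cohen--Macaulay graph is saturated, which was shown in \cite{HS} for the plane.

The third section, which is the longest, proves optimality. Its first subsection adapts the geometric technique of Kempf, Lascoux and Weyman (\cite[Chapter 5]{Wey}) to produce Cohen--Macaulay graphs. The other three treat, in turn, the degree of a representative, the projective degrees, and the range of possible degrees.

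\section{Setup and tools}

Throughout, $k$ is an algebraically closed field of any characteristic, varieties are reduced and irreducible, and $[N]=\{1,\ldots,N\}$.

\subsection{Invariants of a rational map}

Let $X\subset\pp^n$ be a variety of dimension $r$, with homogeneous coordinate ring $A$, a quotient of $k[\xx]=k[x_0,\ldots,x_n]$. Let $\FF:X\dashrightarrow\pp^m$ be a non-constant rational map. Its closed image $Y$ has dimension $q\geq1$ and coordinate ring $B=k[\yy]/\fb$, where $\yy=y_0,\ldots,y_m$.

A {\em representative} of $\FF$ is a tuple $(f_0,\ldots,f_m)$ of forms in $A$ of one degree that defines $\FF$, and $I=(f_0,\ldots,f_m)$ is the corresponding {\em base ideal}. Give $S=k[\xx,\yy]$ the standard bigrading. Sending $y_j$ to $f_jt$ presents the Rees algebra as
$$\RR=A[It]\simeq S/\JJ .$$
Here $\JJ$ is the bihomogeneous prime ideal of the graph $\Gamma\subset\pp^n\times\pp^m$, so it does not depend on the representative. One has $\dim\RR=r+2$, and the height of $\JJ$ is
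$$c:=n+m-r .$$

We write $H$ and $L$ for the hyperplane classes of $\pp^n$ and $\pp^m$, and also for their pullbacks. The {\em projective degrees} of $\FF$ are the numbers $d_j(\FF)=H^{r-j}L^j\cdot\Gamma$, for $0\leq j\leq q$. If $X=\pp^r$, then $\delta(\FF)=d_1(\FF)$ is the degree of a representative without common factor.

Let $K$ be the field of fractions of $B$. The coordinate ring of the generic fiber,
$$T:=\RR\otimes_BK,$$
is a standard graded $K$-algebra for the $\xx$-degree, of dimension $r-q+1$. We denote its multiplicity by $e(\FF)$ and its Castelnuovo--Mumford regularity by $\rho(\FF)$. For generically finite maps this ring and these invariants were studied by Chardin, Hassanzadeh and Simis \cite{CHS}. In that case $e(\FF)=[k(X):k(Y)]$. If $\FF$ is birational onto $Y$, then $e(\FF)=1$ and $\rho(\FF)=0$.

\begin{rem}\label{Rcone}
Replace $X$ by its cone in $\pp^{n+1}$ and keep the same forms $f_j$. This adjoins a variable to $A$, $\RR$ and $T$. It raises $n$ and $r$ by one, and it preserves $q$, $e$, $\rho$, the $d_j$, nondegeneracy and the Cohen--Macaulay property. It also preserves $\delta$, because specializing the new variable to a general linear form turns a representative of the new map into one of $\FF$. For this reason it will suffice to construct examples with $q=r$.
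\end{rem}

\subsection{Toric recap}\label{Storic}

For a nonempty subset $U\subset[N]$, let $\Delta_U\subset\mathbb{R}^N$ be the convex hull of the origin and the unit vectors indexed by $U$. Fix a smooth projective toric variety $Z_N$ whose fan refines the normal fans of all the $\Delta_U$, and let $h_U$ be the base point free divisor class attached to $\Delta_U$. Thus $Z_N$ is a birational model of $\pp^N$ on which each projection $(z_0:\cdots:z_N)\mapsto(z_0:z_i,\ i\in U)$ is a morphism, given by the complete linear system $|h_U|$. We need the following two facts.

\begin{enumerate}
\item[(T1)] The number $h_{U_1}\cdots h_{U_N}$ is $1$ if $U_1,\ldots,U_N$ have a system of distinct representatives, and $0$ otherwise.
\item[(T2)] Let $D=h_{U_1}+\cdots+h_{U_p}$, with $p\geq 0$, and let $u=|U_1\cup\cdots\cup U_p|$. If $H^i(Z_N,\OO(-D))\neq0$, then $i=u$, and either $p=0$ or $p>u$.
\end{enumerate}

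Indeed, the number in (T1) is a mixed volume. By Bernstein's theorem it counts the solutions in $(\mathbb{C}^*)^N$ of $N$ general affine linear equations, the $j$th of which involves the variables indexed by $U_j$.

For (T2) we use the vanishing theorem of Batyrev and Borisov. If $D$ is a base point free Cartier divisor on a complete toric variety, with polytope $P_D$, then $H^i(\OO(-D))=0$ for $i\neq\dim P_D$, and the dimension of the remaining group is the number of lattice points in the relative interior of $P_D$ (\cite[Theorem 9.2.7]{CLS}; the proof is valid in any characteristic). In our case $P_D=\sum_j\Delta_{U_j}$ has dimension $u$ and lies in the $p$th dilate of a unimodular $u$-simplex. That dilate has no interior lattice point when $0<p\leq u$.

\section{Upper bounds for a Cohen--Macaulay graph}

In this section $\FF$ has Cohen--Macaulay graph, and we write $e=e(\FF)$ and $\rho=\rho(\FF)$.

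\subsection{Preliminaries: the shifts of the Rees algebra}

\begin{lem}\label{Lshift}
Let $0\to F_c\to\cdots\to F_0=S$ be the minimal bigraded free resolution of $\RR$. Every summand $S(-a,-b)$ of $F_p$ satisfies
$$a\leq n-r+q+\rho,\qquad b\leq m,\qquad a+b\leq p+q+\rho .$$
The first inequality is an equality for some summand of $F_c$.
\end{lem}

\begin{proof}
The dual of $F_\bullet$ is the minimal free resolution of $\Omega=\Ext^c_S(\RR,S)$. If $a_0$ is the largest $a$ occurring in $F_c$, then the initial $\xx$-degree of $\Omega$ is $-a_0$. Up to a shift, $\Omega$ is the canonical module of the domain $\RR$, so it is torsion-free. Hence $\Omega\otimes_BK$ also has initial $\xx$-degree $-a_0$.

Set $S_\fb=k[\yy]_\fb[\xx]$. The ideal $\fb S_\fb$ annihilates $T$ and is generated by a regular sequence of $m-q$ elements of $\xx$-degree zero. By Rees' change of rings (\cite[Lemma 3.1.16]{BH}) there are isomorphisms, homogeneous for the $\xx$-degree,
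$$\Omega\otimes_BK\simeq\Ext^c_{S_\fb}(T,S_\fb)\simeq\Ext^{n-r+q}_{K[\xx]}(T,K[\xx]).$$
Being a localization of $\RR$, the ring $T$ is Cohen--Macaulay. Its codimension in $K[\xx]$ is $n-r+q$ and its regularity is $\rho$. The last module therefore has initial degree $-(n-r+q+\rho)$, and so $a_0=n-r+q+\rho$.

Now exchange the roles of $\xx$ and $\yy$. If $K'$ is the field of fractions of $A$, then $\RR\otimes_AK'=K'[t]$ has codimension $m$ in $K'[\yy]$ and regularity zero. By the same argument, the largest $b$ occurring in $F_c$ is $m$. This proves the three inequalities for $p=c$.

Let $p<c$. Since the dual complex is a minimal resolution, no basis element of $F_p^*$ maps to zero in $F_{p+1}^*$. Hence for each summand $S(-a,-b)$ of $F_p$ there is a summand $S(-a',-b')$ of $F_{p+1}$ with $a\leq a'$, $b\leq b'$ and $a+b<a'+b'$. Descending induction on $p$ completes the proof.
\end{proof}

\subsection{General case: main theorem}

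\begin{thm}\label{Tmain}
Let $X\subset\pp^n$ be a variety of dimension $r$. Let $\FF:X\dashrightarrow\pp^m$ be a rational map with Cohen--Macaulay graph, whose image has dimension $q\geq1$. Then
\begin{equation}\label{bound1}
\delta(\FF)\leq m(q+\rho)\leq m(q+e-1)
\end{equation}
and
\begin{equation}\label{bound2}
d_j(\FF)\leq\binom{n-r+q+\rho}{n-r+j}\binom{m}{j}\qquad\text{for }0\leq j\leq q .
\end{equation}
\end{thm}

\begin{proof}
The module of syzygies of $(f_0,\ldots,f_m)$ over $A$ has rank $m$. It is generated by the coefficient vectors of the minimal generators of $\JJ$ of bidegrees $(a,1)$, and Lemma~\ref{Lshift} with $p=1$ gives $a\leq q+\rho$. Choose $m$ linearly independent vectors among these, and form the $(m+1)\times m$ matrix having them as columns. As in \cite{HS}, we pass to its signed maximal minors. They form a nonzero vector orthogonal to all the columns, hence proportional to $(f_0,\ldots,f_m)$ over the field of fractions of $A$. This is a representative of $\FF$ of degree at most $m(q+\rho)$.

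An Artinian reduction of the Cohen--Macaulay ring $T$ has length $e$ and is nonzero in the degrees $0,\ldots,\rho$. Thus $\rho\leq e-1$, and (\ref{bound1}) follows.

For (\ref{bound2}), cut $\pp^n\times\pp^m$ by $r-j$ general linear forms in $\xx$ and $j$ general linear forms in $\yy$. The result is $\Lambda\simeq\pp^{n-r+j}\times\pp^{m-j}$, and $\Sigma=\Lambda\cap\Gamma$ is a finite scheme. Since $\Gamma$ is locally Cohen--Macaulay, the $r$ equations form a regular sequence on $\Gamma$ at each point of $\Sigma$. It follows that $\Sigma$ has length $d_j(\FF)$, and that the sheafification of $F_\bullet$ restricts to a resolution of $\OO_\Sigma$ on $\Lambda$.

Twist this resolution by $(q+\rho-j,\,j)$. By Lemma~\ref{Lshift}, its terms become sums of line bundles $\OO_\Lambda(u,v)$ with
$$u\geq-(n-r+j)\quad\text{and}\quad v\geq-(m-j).$$
None of these has higher cohomology. Splitting the resolution into short exact sequences, we see that the twisted ideal sheaf of $\Sigma$ has no higher cohomology either. Hence
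$$H^0\big(\Lambda,\OO_\Lambda(q+\rho-j,\,j)\big)\longrightarrow H^0\big(\Sigma,\OO_\Sigma(q+\rho-j,\,j)\big)$$
is surjective. Comparing dimensions gives (\ref{bound2}).
\end{proof}

\subsection{Birational and Cremona cases}

\begin{cor}\label{Cbir}
If $\FF$ is birational onto its image and has Cohen--Macaulay graph, then
$$\delta(\FF)\leq mr,\qquad\delta(\FF^{-1})\leq nr,\qquad d_j(\FF)\leq\binom{n}{r-j}\binom{m}{j}.$$
\end{cor}

\begin{proof}
Here $q=r$ and $\rho=0$, and the graph of $\FF^{-1}$ is $\Gamma$ with the factors exchanged.
\end{proof}

\begin{rem}\label{Rcurves}
Suppose in Corollary~\ref{Cbir} that $r=1$ and that $X$ and $Y$ are nondegenerate. Then $\deg X=d_0\leq n$ and $\deg Y=d_1\leq m$, so both are rational normal curves. Consequently $\delta(\FF)=\lceil m/n\rceil$. Together with Theorem~\ref{Tscroll} below, this determines the largest value of $\delta(\FF)$ for every triple $(n,m,r)$.
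\end{rem}

\begin{cor}\label{CCremona}
Let $\FF$ be a Cremona map of $\pp^n$ of degree $\delta\geq2$ with Cohen--Macaulay graph, and let $I\subset k[\xx]$ be its base ideal, generated by forms without common factor.
\begin{enumerate}
\item[{\rm(i)}] $d_j(\FF)\leq\binom nj^2$ for all $j$.
\item[{\rm(ii)}] $\delta=n^2$ if and only if $I$ is generated by the maximal minors of an $(n+1)\times n$ matrix of forms of degree $n$.
\item[{\rm(iii)}] $I$ is saturated.
\end{enumerate}
\end{cor}

\begin{proof}
Item (i) is contained in Corollary~\ref{Cbir}.

For (ii), the minors in the proof of Theorem~\ref{Tmain} have degree at most $n^2$ and are of the form $gf_0,\ldots,gf_n$ for a form $g$. If $\delta=n^2$, then $g$ is constant and every column has degree $n$. The converse is clear.

For (iii), the part of $F_\bullet$ of $\yy$-degree one is a free $k[\xx]$-resolution of $I(\delta)$, with shifts at most $n$ by Lemma~\ref{Lshift}. Suppose that a form $g\notin I$ satisfies $g\cdot(\xx)\subset I$. This socle element produces the shift $\deg g+n+1$ in the minimal resolution of $I$, so $\deg g\leq\delta-1$. Then $gx_0,\ldots,gx_n$ must be a basis of $I_\delta$. As there is no common factor, $g$ is constant and $\delta=1$, a contradiction.
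\end{proof}

\section{Optimality of the bounds}

\subsection{Preliminaries: constructing Cohen--Macaulay graphs}

Fix integers $n,m\geq r\geq1$ and set $c=n+m-r$. Let $Z$ be a smooth projective variety. Let $\EE_1,\EE_2$ be vector bundles on $Z$, each a direct sum of bundles placed in positive degrees, with homogeneous maps
$$\EE_1\to k[\xx]\otimes\OO_Z,\qquad\EE_2\to k[\yy]\otimes\OO_Z .$$
These maps define zero schemes $W_1\subset Z\times\pp^n$ and $W_2\subset Z\times\pp^m$. Set
$$W=W_1\times_ZW_2\subset Z\times\pp^n\times\pp^m,\qquad\EE=\EE_1\oplus\EE_2 .$$
The exterior algebra of $\EE$ is bigraded. When $\EE_1$ and $\EE_2$ are placed in degree one, $\bigwedge^{p_1}\EE_1\otimes\bigwedge^{p_2}\EE_2$ has bidegree $(p_1,p_2)$.

\begin{lem}\label{LCM}
Assume that $\rank\EE=\dim Z+c$ and that:
\begin{enumerate}
\item[{\rm(a)}] $W$ is integral of dimension $r$ and maps birationally onto its image $X\subset\pp^n$;
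\item[{\rm(b)}] the images of $W_1$ in $\pp^n$ and of $W_2$ in $\pp^m$ have dimension at most $r$;
\item[{\rm(c)}] if $H^i(Z,\bigwedge^p\EE)\neq0$, then $i=p=0$ or $1\leq p-i\leq c$.
\end{enumerate}
Then the induced map $\FF:X\dashrightarrow\pp^m$ has Cohen--Macaulay graph. The shifts in the minimal resolution of $\RR$ are the bidegrees occurring in $\bigoplus_{i,p}H^i(Z,\bigwedge^p\EE)$. In particular, if $H^0(Z,\EE)=0$, then $X$ and the image of $\FF$ are nondegenerate.
\end{lem}

\begin{proof}
Let $\mathcal{K}$ be the Koszul complex on $Z\times\Spec S$ with terms $\bigwedge^p\EE\otimes S$. Let $\widehat W$ be the corresponding zero scheme, and let $\pi$ be the projection to $\Spec S$. The complex $R\pi_*\mathcal{K}$ is quasi-isomorphic to a minimal complex $G_\bullet$ of finitely generated bigraded free $S$-modules. The differential of $\mathcal{K}$ vanishes modulo $(\xx,\yy)$, so
$$G_j\otimes_Sk\simeq\bigoplus_{p-i=j}H^i\big(Z,\textstyle\bigwedge^p\EE\big).$$
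By (c), this complex has the form $0\to G_c\to\cdots\to G_0=S$.

The homology of $G_\bullet$ is supported on $\pi(\widehat W)$. The points of $\pi(\widehat W)$ with $\xx\neq0$ and $\yy\neq0$ lie in $\Spec\RR$, because the image of $W$ in $\pp^n\times\pp^m$ is the graph of $\FF$. By (b), the other points form a set of dimension at most $r+1$. So the support has codimension at least $c$, and $\JJ$ is the only prime of height $c$ that it can contain.

A complex of finitely generated free $S$-modules of length at most $c$, with homology supported in codimension at least $c$, is acyclic by the acyclicity lemma of Peskine and Szpiro \cite{PS}. Thus $G_\bullet$ resolves $S/\JJ'$ for a perfect ideal $\JJ'$ of height $c$. Being unmixed, $\JJ'$ is $\JJ$-primary.

Over the open set where $\xx\neq0$ and $\yy\neq0$, the scheme $\widehat W$ is a $\mathbb{G}_m^2$-bundle over $W$. There it is integral of codimension $\rank\EE$, so $\mathcal{K}$ resolves its structure sheaf, and it maps birationally to $\Spec\RR$. Hence $(S/\JJ')_\JJ\simeq(\pi_*\OO_{\widehat W})_\JJ$ has length one. We conclude that $\JJ'=\JJ$, so $\RR$ is Cohen--Macaulay with minimal resolution $G_\bullet$.

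Finally, a linear form in $\JJ$ would give a generator of $G_1$ of total degree one, which can only come from $H^0(Z,\EE)$.
\end{proof}

The following Bertini type statement will be used to check condition (a).

\begin{lem}\label{LBertini}
Let $D_1,\ldots,D_\nu$ be divisors on a smooth projective variety $P$ of dimension $\nu+s$. Assume that, for each $t\geq1$, the points lying in the base loci of at least $t$ of the systems $|D_i|$ form a set of codimension greater than $t$. Assume also that $D_1\cdots D_\nu\cdot E_1\cdots E_s=1$ for some divisors $E_1,\ldots,E_s$. Then general members of $|D_1|,\ldots,|D_\nu|$ intersect in an integral scheme of dimension $s$.
\end{lem}

\begin{proof}
Consider the incidence scheme in $P\times\prod_iH^0(P,\OO(D_i))$. Each of its components has codimension at most $\nu$. Away from the base loci it is a vector bundle, and by hypothesis the part over the base loci has codimension greater than $\nu$. So it is irreducible of codimension $\nu$. It surjects onto the parameter space, since $D_1\cdots D_\nu\neq0$. The generic fiber is therefore irreducible of dimension $s$.

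The components of the geometric generic fiber are then conjugate. They have the same multiplicity and the same intersection number with $E_1\cdots E_s$. Since the total is $1$, there is a single component, of multiplicity one. A generically reduced local complete intersection is reduced, so the geometric generic fiber is integral. The same then holds for a general fiber.
\end{proof}

In the next two subsections $\rho\geq0$ is a given integer, and we use the variety $Z_N$ of Section~\ref{Storic} with
$$N=r+\rho,\qquad g=h_{[N]},\qquad h=h_{[r]} .$$
By (T1), one has $g^{N-j}h^j=1$ for $0\leq j\leq r$.

\subsection{The degree of a representative: maps between scrolls}

On a variety other than $\pp^r$ a map has many representatives, and all of them have to be bounded from below. We do this by arranging that the source is covered by lines on which the map has the required degree.

\begin{thm}\label{Tscroll}
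Let $n\geq r\geq q\geq2$, $m\geq q$ and $\rho\geq0$. There are nondegenerate varieties $X\subset\pp^n$ and $Y\subset\pp^m$, of dimensions $r$ and $q$, and a dominant map $\FF:X\dashrightarrow Y$ with Cohen--Macaulay graph, such that
$$\rho(\FF)=\rho\quad\text{and}\quad\delta(\FF)=m(q+\rho).$$
If $q=r$ and $\rho=0$, then $\FF$ can be taken birational with $\delta(\FF)=mr$ and $\delta(\FF^{-1})=nr$.
\end{thm}

\begin{proof}
By Remark~\ref{Rcone} we may assume that $q=r$.

\smallskip
{\em Step 1: the construction.}
Write $n-r+1=r\kappa+s$ with $\kappa\geq0$ and $1\leq s\leq r$. On $\pp^1$ let
$$\mathcal{V}=\OO(\kappa+1)^{s}\oplus\OO(\kappa)^{r-s}.$$
This bundle has $n+1$ independent sections. Identifying $H^0(\mathcal{V})$ with $k[\xx]_1$ gives an exact sequence
\begin{equation}\label{eval}
0\to\OO(-1)^{n-r+1}\to k[\xx]_1\otimes\OO\to\mathcal{V}\to0 .
\end{equation}
The subbundle on the left cuts out $\widetilde X=\pp(\mathcal{V})\subset\pp^1\times\pp^n$, which maps birationally onto a rational normal scroll $X\subset\pp^n$, possibly a cone (see \cite{EH}). If $\phi$ is the class of a fiber of $\widetilde X\to\pp^1$, then
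$$H^r=n-r+1,\qquad\phi H^{r-1}=1,\qquad\phi^2=0 .$$
Set
$$a_1=\cdots=a_{s-1}=\kappa+1,\qquad a_s=\cdots=a_r=\kappa,\qquad a_{r+1}=\cdots=a_N=0,$$
so that $\sum a_i=n-r$. The system $|H-a_i\phi|$ is base point free for $i\geq s$. For $i<s$ its base locus has codimension $s$, or is empty if $s=r$.

Repeat this with $m$ in place of $n$, keeping only the first $r$ integers. We get $\widetilde Y\to Y\subset\pp^m$, a fiber class $\phi'$, and integers $b_1,\ldots,b_r\geq 0$ with $\sum b_j=m-r$. On $P=\widetilde X\times Z_N\times\widetilde Y$ consider the classes
$$D_i=H-a_i\phi+g\quad(1\leq i\leq N),\qquad D'_j=L-b_j\phi'+h\quad(1\leq j\leq r),$$
and let $W$ be the intersection of general members of these $N+r$ systems. They satisfy the condition on base loci in Lemma~\ref{LBertini}. Indeed, on each of the factors $\widetilde X$ and $\widetilde Y$ there is at most one nonempty base locus, and its codimension exceeds the number of systems vanishing on it.

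\smallskip
{\em Step 2: intersection numbers.}
On $\widetilde Y$ one has
$$\prod_j(L-b_j\phi')=1,\qquad\sum_iL\prod_{j\neq i}(L-b_j\phi')=\sum_i(1+b_i)=m .$$
Hence pushing forward from $Z_N\times\widetilde Y$ to $Z_N$ gives
$$\prod D'_j\mapsto1,\qquad L\prod D'_j\mapsto mh,\qquad\phi'L^{r-1}\prod D'_j\mapsto h^r .$$
Write $a_J=\sum_{i\in J}a_i$, and similarly $b_{J'}$. Pushing forward from $\widetilde X\times Z_N$ to $Z_N$ gives
$$\phi H^{r-1}\prod D_i\mapsto g^N,\qquad\phi H^{r-2}\prod D_i\mapsto Ng^{N-1},$$
while $\prod D_i$ goes to $g^\rho$ times the positive integer $\sum_{|J|=r}(n-r+1-a_J)$. Therefore
\begin{equation}\label{numbers}
\phi H^{r-1}\cdot W=1,\qquad L\phi H^{r-2}\cdot W=mN,\qquad\phi'L^{r-1}\cdot W>0 .
\end{equation}
By the first equality and Lemma~\ref{LBertini}, $W$ is integral of dimension $r$. Since $\phi H^{r-1}$ and $\phi'L^{r-1}$ are the classes of points of $\widetilde X$ and $\widetilde Y$, the map $W\to\widetilde X$ is birational and $W\to\widetilde Y$ is dominant. We obtain a dominant map $\FF:X\dashrightarrow Y$.

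Let $(f_0,\ldots,f_m)$ be any representative of $\FF$, of degree $\delta$. The quotients $f_j/y_j$ glue to a nonzero section of $\OO_W(\delta H-L)$. As $\phi$ and $H$ are base point free,
$$0\leq(\delta H-L)\,\phi H^{r-2}\cdot W=\delta-mN .$$
Thus $\delta(\FF)\geq mN$.

\smallskip
{\em Step 3: the graph is Cohen--Macaulay.}
Let $Z=\pp^1\times Z_N\times\pp^1$. The chosen members of the $|D_i|$ amount to a map $\bigoplus_i\OO(a_i)\boxtimes\OO(-g)\to\mathcal{V}\boxtimes\OO$ on $\pp^1\times Z_N$. Pulling back the extension (\ref{eval}) along it, we get a bundle $\EE_1$ with a map to $k[\xx]_1\otimes\OO$ and an exact sequence
$$0\to\OO(-1)^{n-r+1}\boxtimes\OO\to\EE_1\to\bigoplus_{i=1}^N\OO(a_i)\boxtimes\OO(-g)\to0 .$$
The $D'_j$ yield a bundle $\EE_2$ in the same way. We regard both as bundles on $Z$. Their common zero scheme is $W$. Their ranks are $n+\rho+1$ and $m+1$, which add up to $\dim Z+c$. Condition (a) of Lemma~\ref{LCM} was proved in Step 2, and (b) holds because $W_1$ and $W_2$ map into $X$ and $Y$. Also $H^0(Z,\EE)=0$.

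To check (c), filter $\bigwedge^{p_1}\EE_1\otimes\bigwedge^{p_2}\EE_2$ by the line bundles
$$\OO(a_J-\alpha)\boxtimes\OO(-|J|g-|J'|h)\boxtimes\OO(b_{J'}-\beta).$$
Here $J\subset[N]$, $J'\subset[r]$, $0\leq\alpha\leq n-r+1$ and $0\leq\beta\leq m-r+1$, with $p_1=\alpha+|J|$ and $p_2=\beta+|J'|$. Suppose that one of them has nonzero $H^i$. By the K\"unneth formula, $i=\eta+u+\eta'$, where the three factors have nonzero cohomology in degrees $\eta$, $u$ and $\eta'$. With $p=p_1+p_2$,
$$p-i=(\alpha-\eta)+(|J|+|J'|-u)+(\beta-\eta').$$
If $\eta=1$ then $\alpha\geq2$, so the first term is nonnegative and vanishes only for $\alpha=0$. The same applies to the third term. By (T2), the second term is nonnegative and vanishes only for $J=J'=\emptyset$. Hence $p-i\geq1$ unless $i=p=0$.

Next we claim that
\begin{equation}\label{p1p2}
p_1\leq n+\rho\quad\text{and}\quad p_2\leq m .
\end{equation}
Otherwise we would be in the top exterior power of $\EE_1$ or of $\EE_2$. Then $a_J-\alpha=-1$ or $b_{J'}-\beta=-1$, and all cohomology would vanish.

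If $J\neq\emptyset$, then $u=N$ by (T2), so $p-i\leq n+\rho+m-N=c$. If $J=\emptyset$, then $\alpha=0$ or $\eta=1$, so $p_1-\eta\leq n-r$ and again $p-i\leq c$. This proves (c), and the graph of $\FF$ is Cohen--Macaulay.

\smallskip
{\em Step 4: conclusion.}
By (\ref{p1p2}) and Lemma~\ref{LCM}, every shift $(a,b)$ in the resolution of $\RR$ has $a\leq n+\rho$. The last assertion of Lemma~\ref{Lshift} gives $\rho(\FF)\leq\rho$. By Step 2 and Theorem~\ref{Tmain},
$$m(r+\rho)\leq\delta(\FF)\leq m(r+\rho(\FF))\leq m(r+\rho),$$
so equality holds throughout. If $\rho=0$, then $g=h$ and the construction is symmetric in $X$ and $Y$. Hence $\FF$ is birational and $\delta(\FF^{-1})=nr$.
\end{proof}

\subsection{The projective degrees: determinantal maps}

\begin{thm}\label{Tdet}
Let $n\geq r\geq q\geq1$, $m\geq q$ and $\rho\geq0$. There is a rational map with these invariants, with nondegenerate source and image and Cohen--Macaulay graph, for which {\rm(\ref{bound2})} is an equality for every $j$.
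\end{thm}

\begin{proof}
Again we may assume that $q=r$. On $Z=Z_N$ take
$$\EE_1=\OO(-g)^{n+\rho},\qquad\EE_2=\OO(-h)^m,$$
with general maps to the spaces of linear forms. Then $\rank\EE=N+c$ and $H^0(Z,\EE)=0$. The scheme $W$ is cut out by general members of base point free systems, and
\begin{equation}\label{dj}
H^{r-j}L^j\cdot W=H^{r-j}L^j(H+g)^{n+\rho}(L+h)^m=\binom{n+\rho}{n-r+j}\binom mj .
\end{equation}

Since $g^N(L+h)^m=1$, Lemma~\ref{LBertini} shows that $W_2$ is integral and birational to $\pp^N$. Now $W$ is the inverse image, under the birational morphism $W_2\times\pp^n\to\pp^N\times\pp^n$, of a general $r$-dimensional linear section $V$ of the Segre variety. This $V$ is smooth and connected. The exceptional locus meets $W$ in dimension less than $r$, so $W$ is irreducible, generically reduced and birational to $V$. Being a local complete intersection, $W$ is integral. The map $V\to\pp^n$ is generically finite by (\ref{dj}) with $j=0$, and its scheme-theoretic fibers are linear spaces. Hence it is birational onto its image. This is condition (a) of Lemma~\ref{LCM}.

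The images in (b) are those of $V$ and of a general $r$-dimensional linear section of $\pp^r\times\pp^m$, so (b) holds. For (c), suppose that $\OO(-p_1g-p_2h)$ has nonzero $H^i$, and set $p=p_1+p_2$. By (T2), either $i=p=0$ or $p-i\geq1$. If $p_1>0$, then $i=N$ and $p-i\leq c$. If $p_1=0$, then $p\leq m\leq c$.

We obtain a map $\FF$ with Cohen--Macaulay graph and projective degrees (\ref{dj}). Its image has dimension $r$, as $L^r\cdot W>0$. Since $\EE_1$ has rank $n+\rho$, Lemmas~\ref{LCM} and~\ref{Lshift} give $\rho(\FF)\leq\rho$. Comparing (\ref{dj}) with (\ref{bound2}) for $j=1$ gives the opposite inequality.
\end{proof}

\begin{example}
Let $n=m=r$ and $\rho=0$. A system of $n$ general bilinear equations on $\pp^n\times\pp^n$ defines a general determinantal Cremona map, whose projective degrees are $\binom nj$ (see \cite{GP}). The map of Theorem~\ref{Tdet} is the composite of two such maps. It is a Cremona map with Cohen--Macaulay graph and projective degrees $\binom nj^2$. In particular, it has degree $n^2$, and so does its inverse. For $n=2$ this is the quartic map which is extremal in \cite{HS}. For $n=3$ the projective degrees are $(1,9,9,1)$.
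\end{example}

\subsection{The range of degrees}

We turn to maps with source $\pp^r$. The first construction uses sparse equations. Mixed volumes were applied earlier to the projective degrees of determinantal maps by Bignalet-Cazalet \cite{Bi}.

\begin{prop}\label{Psparse}
Let $m\geq r\geq1$ and $e_1,\ldots,e_r\geq1$. Let $U_1,\ldots,U_m$ be nonempty subsets of $[r]$ with $j\in U_j$ for $j\leq r$. There is a generically finite map $\FF:\pp^r\dashrightarrow\pp^m$, with nondegenerate image and Cohen--Macaulay graph, such that
$$e(\FF)=e_1\cdots e_r\quad\text{and}\quad\delta(\FF)=\sum_{j=1}^m\sum_{i\in U_j}e_i .$$
\end{prop}

\begin{proof}
Here $n=r$ and $c=m$. On $Z=Z_r$ take
$$\EE_1=\bigoplus_{i=1}^r\OO(-h_{\{i\}}),\qquad\EE_2=\bigoplus_{j=1}^m\OO(-h_{U_j}).$$
Choose general maps from the $i$th summand of $\EE_1$ to $k[\xx]_{e_i}\otimes\OO$, and from $\EE_2$ to $k[\yy]_1\otimes\OO$. Then $W_1$, $W_2$ and $W$ have dimension $r$, and the class of $W$ is $\prod_i(e_iH+h_{\{i\}})\prod_j(L+h_{U_j})$. By (T1),
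$$H^r\cdot W=1,\qquad h_{[r]}^r\cdot W_2=1,\qquad h_{[r]}^r\cdot W=e_1\cdots e_r,$$
$$H^{r-1}L\cdot W=\sum_{i,j}e_i\,h_{U_j}\prod_{l\neq i}h_{\{l\}}=\sum_j\sum_{i\in U_j}e_i .$$
By Lemma~\ref{LBertini}, $W$ and $W_2$ are integral. The maps $W\to\pp^r$ and $W_2\to Z$ are birational, and $W\to W_2$ has degree $e_1\cdots e_r$.

The map $W_2\to\pp^m$ is generically finite, because $L^r\cdot W_2\geq h_{U_1}\cdots h_{U_r}=1$. Over the torus of $Z$, its fibers are defined by affine linear equations in the $z_i/z_0$. Hence it is birational onto its image. This gives the stated values of $e(\FF)$ and $\delta(\FF)=d_1(\FF)$.

It remains to check condition (c) of Lemma~\ref{LCM}. Consider the summand of $\bigwedge^p\EE$ indexed by $J\subset[r]$ and $J'\subset[m]$. If it has nonzero $H^i$, then (T2) gives $i\geq|J|$, and also $p>i$ unless $i=p=0$. Thus $p-i\leq|J'|\leq c$. Finally, $H^0(Z,\EE)=0$.
\end{proof}

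\begin{cor}\label{Ce}
For all $r,m\geq q\geq1$ and $e\geq1$, the bound $\delta(\FF)\leq m(q+e-1)$ is attained by a map $\pp^r\dashrightarrow\pp^m$ with Cohen--Macaulay graph and nondegenerate image.
\end{cor}

\begin{proof}
For $q=r$ take $(e_1,\ldots,e_r)=(e,1,\ldots,1)$ and $U_j=[r]$ for all $j$. Then apply Remark~\ref{Rcone}.
\end{proof}

For small degrees we use monomial maps. The next lemma is a variant of known results on toric rings of lexsegments (compare \cite{DN}), for an order which avoids a common factor. The truncation in its proof follows Eliahou and Kervaire \cite{EK}.

\begin{lem}\label{Lmonomial}
List the vectors $v\in\mathbb{N}^{r+1}$ with $v_0+\cdots+v_r=\delta$ in decreasing lexicographic order of
$$(\lambda_1(v),\ldots,\lambda_{r+1}(v)):=(v_0+v_1,\,v_0,\,v_2,\ldots,v_r).$$
For every nonempty initial segment $M$ of this list, the ideal $(\xx^v:v\in M)$ of $k[x_0,\ldots,x_r]$ has a Cohen--Macaulay Rees algebra.
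\end{lem}

\begin{proof}
Given a partition of $\{0,\ldots,r\}$ into blocks, a {\em box} is the set of all vectors in $\mathbb{N}^{r+1}$ with a prescribed coordinate sum on each block. A {\em transfer} moves a positive amount from a coordinate to one of smaller index in the same block, keeping all coordinates nonnegative. A subset $C$ of a box is {\em stable} if it is closed under transfers of one unit. Write $\overline C$ for its convex hull. We call $C$ {\em normal} if, for all $b\geq1$, each lattice point of $b\overline C$ is a sum of $b$ elements of $C$.

\smallskip
{\sc Claim.} Let $C$ be a nonempty, stable and normal subset of a box, let $\Pi'$ be a box with the same blocks, and let $a,b\in\mathbb{N}$. Then each lattice point $v$ of $a\overline{\Pi'}+b\overline C$ is a sum of $a$ elements of $\Pi'$ and $b$ elements of $C$.

\smallskip
First, $\overline C$ is closed under all real transfers. Indeed, a point $w\in\overline C$ with $w_j>0$ is a convex combination involving an element of $C$ with positive $j$th coordinate. So a small transfer out of $w_j$ stays in $\overline C$, and by compactness one can continue until $w_j$ is exhausted.

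Now choose $w\in b\overline C$ with $v-w\in a\overline{\Pi'}$. In each block, lower the coordinates of $v$, exhausting them from the last one backwards, until the block sum equals that of $w$. Call the resulting lattice point $w'$. In each block the initial partial sums of $w'$ are at least those of $w$. Hence $w'$ is obtained from $w$ by real transfers, so $w'\in b\overline C$ is a sum of $b$ elements of $C$. The vector $v-w'\in\mathbb{N}^{r+1}$ has $a$ times the block sums of $\Pi'$, so it is a sum of $a$ elements of $\Pi'$. This proves the Claim.

\smallskip
Let $v^*$ be the last element of $M$. For $0\leq i\leq r+1$, let $\Pi_i$ be the set of vectors in the list that agree with $v^*$ in $\lambda_1,\ldots,\lambda_i$, and let $M_i=M\cap\Pi_i$. Each $\Pi_i$ is a box, and $\lambda_i$ is the sum of an initial string of coordinates in one block of $\Pi_{i-1}$. A transfer of one unit moves a vector towards the beginning of the list, so each $M_i$ is stable. We show by descending induction that each $M_i$ is normal. This is clear for $M_{r+1}=\{v^*\}$.

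Assume that $M_i$ is normal, and set $l=\lambda_i(v^*)$. Then
$$M_{i-1}=M_i\cup Q,\quad\text{where }Q=\{v\in\Pi_{i-1}:\lambda_i(v)>l\},$$
and we may assume that $Q\neq\emptyset$. The set $\Pi'=\{v\in\Pi_{i-1}:\lambda_i(v)=l+1\}$ is a box with the same blocks as $\Pi_i$, and $\overline{\Pi'}$ is the slice $\lambda_i=l+1$ of $\overline{\Pi_{i-1}}$.

Let $v$ be a lattice point of $b\overline{M_{i-1}}$. If $\lambda_i(v)\geq b(l+1)$, then $v$ is a sum of $b$ elements of $Q$: give each summand $l+1$ of the units counted by $\lambda_i$, and distribute the remaining units so as to complete the block sums. Otherwise, $v/b$ lies on a segment from $\overline{M_i}$ to $\overline Q$, before the point at which that segment meets $\overline{\Pi'}$. Then
$$v\in a\overline{\Pi'}+(b-a)\overline{M_i},\qquad a=\lambda_i(v)-bl\in\{0,\ldots,b-1\},$$
and the Claim writes $v$ as a sum of $b$ elements of $M_{i-1}$. This completes the induction, so $M=M_0$ is normal.

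The Rees algebra is the ring of the semigroup generated by the vectors $(v,0)$, with $v$ a unit vector, and $(v,1)$, with $v\in M$. Apply the Claim to $C=M$ and to the box of unit vectors. It shows that this semigroup contains every lattice point of the cone that it spans. So the Rees algebra is a normal semigroup ring, and it is Cohen--Macaulay by Hochster's theorem (\cite[Theorem 6.3.5]{BH}).
\end{proof}

\begin{thm}\label{Trange}
Let $r,m,\delta$ be positive integers. The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] There is a birational map $\FF$ of $\pp^r$ onto a nondegenerate subvariety of $\pp^m$, with Cohen--Macaulay graph and $\delta(\FF)=\delta$.
\item[{\rm(b)}] $r\leq m<\binom{\delta+r}{r}$ and $\delta\leq mr$.
\end{enumerate}
In particular, the degrees of the Cremona maps of $\pp^n$ with Cohen--Macaulay graph are exactly $1,2,\ldots,n^2$.
\end{thm}

\begin{proof}
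(a) $\Rightarrow$ (b) The image has dimension $r$, and $\FF$ is given by $m+1$ linearly independent forms of degree $\delta$. The last inequality is in Corollary~\ref{Cbir}.

\medskip
(b) $\Rightarrow$ (a) If $\delta\geq m$, apply Proposition~\ref{Psparse} with all $e_i=1$ and with sets $U_j$ whose cardinalities add up to $\delta$. This is possible because $m\leq\delta\leq mr$.

If $m\geq\delta+r-1$, take the first $m+1$ monomials in the list of Lemma~\ref{Lmonomial}. The first $\delta+r$ of them are the monomials of degree $\delta$ in $x_0,x_1$, followed by $x_0^{\delta-1}x_2,\ldots,x_0^{\delta-1}x_r$. The map is birational onto its image, since every $x_0^{\delta-1}x_i$ occurs. There is no common factor, since $x_0^\delta$ and $x_1^\delta$ occur.

For the remaining case we show that, if (a) holds for $(r,m,\delta)$, then it holds for $(r+1,m+1,\delta+1)$. Let $(f_0,\ldots,f_m)$ be a representative of degree $\delta$ of a map as in (a), with Rees algebra $\RR$. Consider the forms
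$$x_{r+1}f_0,\ \ldots,\ x_{r+1}f_m,\ x_0f_0 .$$
They are linearly independent and have no common factor. Their ratios include the $f_j/f_0$ and $x_{r+1}/x_0$, so they define a birational map of $\pp^{r+1}$ onto its image. Their Rees algebra has dimension $r+3$ and is a quotient of
$$\RR'=\RR[x_{r+1},y_{m+1}]/(x_{r+1}y_{m+1}-x_0y_0).$$
The ring $\RR'$ is Cohen--Macaulay of dimension $r+3$. It is a domain, because $x_{r+1}$ is a nonzerodivisor on it and inverting $x_{r+1}$ gives $\RR[x_{r+1}^{\pm1}]$. Hence $\RR'$ is the new Rees algebra.

Now suppose that $\delta<m<\delta+r-1$, and set $l=\delta+r-1-m$. The triple $(r',m',\delta')=(r-l,m-l,\delta-l)$ satisfies
$$r'=m-\delta+1\geq1,\qquad\delta'=m-r+1\geq1,\qquad m'=\delta'+r'-1<\binom{\delta'+r'}{r'} .$$
It is therefore realized by a monomial map as above. Applying the last construction $l$ times gives (a) for $(r,m,\delta)$.
\end{proof}

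\end{document}
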